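\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Q{\mathbf Q}\def\Z{\mathbf Z}\def\R{\mathbf R}\def\C{\mathbf C}
\def\h{\mathrm h}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cS{\mathcal S}\def\cK{\mathcal K}\def\cX{\mathcal X}\def\bU{\mathbf U}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Effective bounds for Thue equations\\ twisted by arbitrary units}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Let $K$ be a number field of degree $d\ge3$, and let $F_\varepsilon$ be the binary form attached to a generator $\alpha\varepsilon$ of $K$, where $\alpha$ is fixed and $\varepsilon$ is a variable unit. Levesque and Waldschmidt conjectured an effective bound, polynomial in $m$, for the solutions $(x,y,\varepsilon)$ of $|F_\varepsilon(x,y)|\le m$ with $xy\ne0$. We show that, for every field and every unit, at most one solution up to proportionality can escape such a bound. If $K$ is Galois over $\Q$, none escapes unless $x/y$ or $y/x$ is a relative trace; in particular none escapes when $d$ is odd. We also give an effective version of a theorem of Evertse and Gy\H ory: a form attached to $K$ whose discriminant exceeds an effective power of $m$ yields a Thue inequality with at most four solutions. The true maximum, known only ineffectively, is two, and we reach it for noncyclic Galois fields of odd degree.

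\medskip\noindent
{\small AMS Classification: Primary 11D59; Secondary 11D61, 11J86, 11G50}

\section{The conjecture and the main results}

Throughout, $K$ is a number field of degree $d\ge3$ and $\h$ is the absolute logarithmic height. Take $\alpha\in K^\times$. If $\varepsilon$ is a unit of $K$ with $\Q(\alpha\varepsilon)=K$, let $F_\varepsilon\in\Z[X,Y]$ be the homogenized minimal polynomial of $\alpha\varepsilon$ over $\Z$. For $m\ge2$ we study
\begin{equation}\label{twist}
|F_\varepsilon(x,y)|\le m,\qquad (x,y)\in\Z^2,\quad xy\ne0.
\end{equation}

\begin{conjecture}[Levesque and Waldschmidt \cite{LW2}]
The solutions of \eqref{twist} satisfy $\max\{|x|,|y|,e^{\h(\alpha\varepsilon)}\}\le m^\kappa$, with $\kappa$ effectively computable in terms of $K$ and $\alpha$.
\end{conjecture}

In \cite{LW2} the number $\alpha\varepsilon$ may also generate a subfield of degree $\ge3$, which amounts to the same statement for that subfield. Finiteness was obtained from the subspace theorem in \cite{LW1}. Effective results are known for fields with at most one real embedding \cite{LW3}, for a set of units of positive density when $d\ge4$ \cite{LW2}, and for groups of units of rank one \cite{LW4}. Hilgart and Ziegler \cite{HZ} treat groups of rank at most $d-2$ under a rank condition on matrices of logarithms. Visser and Ziegler \cite{VZ} and Ziegler \cite{Z} treat the case where $\alpha\varepsilon$ and $x-\alpha\varepsilon y$ are units and $y$ is fixed, apart from the trace solutions met below. Lu \cite{Lu} has partial results which are uniform over the simplest cubic fields.

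Our first result restricts neither $\varepsilon$ nor $(x,y)$. We say that $K$ satisfies (R) if all its real embeddings have the same image. Galois fields, pure fields and fields with at most one real embedding satisfy (R).

\begin{theorem}\label{T1}
There is an effectively computable $\kappa_1$, depending only on $K$, with the following properties. Call a solution of \eqref{twist} \emph{exceptional} if
$$\max\{|x|,|y|,e^{\h(\alpha\varepsilon)}\}>\bigl(me^{\h(\alpha)}\bigr)^{\kappa_1}.$$

{\rm(a)} For given $\alpha$, $\varepsilon$ and $m$, any two exceptional solutions are proportional.

{\rm(b)} Assume {\rm(R)}. If $(x,y)$ is exceptional, then $K$ has an automorphism $g$ of order $2$ such that
\begin{equation}\label{trace}
\frac xy=\alpha\varepsilon+g(\alpha\varepsilon)
\qquad\text{or}\qquad
\frac yx=\frac1{\alpha\varepsilon}+\frac1{g(\alpha\varepsilon)}.
\end{equation}
In particular, the Conjecture holds for every Galois field of odd degree.
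\end{theorem}

The method applies to all forms attached to $K$, twisted or not. Let $S$ be a set of $s$ places of $\Q$ containing $\infty$, and put $|n|_S=\prod_{v\in S}|n|_v$. Let $F\in\Z[X,Y]$ be a form of degree $d$ such that a root of $F(X,1)$ generates $K$, and let $D(F)$ be its discriminant. Consider
\begin{equation}\label{TM}
|F(x,y)|_S\le m,\qquad (x,y)\in\Z^2\setminus\{(0,0)\},
\end{equation}
where proportional solutions are counted once.

Evertse and Gy\H ory \cite{EG1} proved, ineffectively, that \eqref{TM} has at most two solutions outside finitely many classes of forms. The forms $F_\varepsilon$, with the solutions $(1,0)$ and $(0,1)$, show that two is optimal. The effective result of \cite{EG1} allows $1+s\min\{[L:\Q],d(d-1)(d-2)\}$ solutions, where $L$ is the normal closure of $K$. Our bounds do not depend on $d$.

\begin{theorem}\label{T2}
There is an effectively computable $\kappa_2$, depending only on $K$ and $S$, such that the following holds when $|D(F)|_S>m^{\kappa_2}$.

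{\rm(a)} Inequality \eqref{TM} has at most $4s+1$ solutions. It has at most $2s+1$ solutions if $\mathrm{Aut}(K)$ contains no Klein four-group, for instance if $4\nmid d$.

{\rm(b)} If $S=\{\infty\}$, it has at most four solutions.

{\rm(c)} If $S=\{\infty\}$, and $K$ has odd degree, satisfies {\rm(R)} and is not cyclic over $\Q$, it has at most two solutions.
\end{theorem}

Both theorems are unconditional. They do not prove the Conjecture in full: \S\ref{rest} describes what is left. The constants in Theorem \ref{T1} and in Theorem \ref{T2}(b),(c) are produced by a terminating algorithm, and we give no closed formula for them.

\medskip
{\bf Steps of the proof.} After the preliminaries of \S\ref{tools} and \S\ref{param}, we associate in \S\ref{priv} an embedding of $K$ with each solution and each place. This step is related to the matching of units in \cite{BB,VZ}. In \S\ref{unic} and \S\ref{three} we count the solutions which can be very small at their embedding.

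One configuration of three solutions is beyond linear forms in logarithms. Under (R) it is governed by a real slope, defined in \S\ref{same}. Near a rational slope the solution lies on a curve of small height (\S\ref{rat}). Near an irrational slope, Runge's method places it on a fixed hypersurface (\S\ref{runge}), which \S\ref{sub} excludes. The use of Ax's theorem there, combined with compactness in a space of real exponents (\S\ref{proofprop}), is adapted from Habegger's proof of the bounded height conjecture \cite{H}. The theorems are proved in \S\ref{final}.

\section{Tools}\label{tools}

Implied constants are effectively computable. They depend only on $K$, $S$ and on auxiliary objects fixed in the text.

\subsection{Heights and norms}

For a place $w$ of $L$, let $|\cdot|_w$ extend the usual absolute value of $\Q$, and let $n_w$ be the local degree divided by $[L:\Q]$. Thus $\h(a_0:\dots:a_n)=\sum_wn_w\log\max_i|a_i|_w$. The height of a nonzero polynomial is the projective height of its coefficients. The height of a root exceeds it by at most $\log2$.

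For each $v\in S$ we fix one extension $|\cdot|_v$ to $\overline\Q$. The places of $L$ above $v$ are then given by $|\pi(\cdot)|_v$ with $\pi\in\mathrm{Gal}(L/\Q)$. We write $\Phi$ for the set of embeddings of $K$ into $L$.

\begin{lemma}[{\cite[Proposition 4.3.12]{EG2}}]\label{norm}
For every nonzero $S$-integer $\gamma$ of $K$ there is an $S$-unit $\epsilon$ of $K$ with $\h(\gamma/\epsilon)\le\frac1d\log|\mathrm N_{K/\Q}\gamma|_S+O(1)$.
\end{lemma}

\subsection{Diophantine tool}

The following consequence of the estimates of Matveev and Yu is contained in \cite[Theorem 3.2.8]{EG2}.

\begin{proposition}\label{baker}
Let $v\in S$, let $\epsilon$ be an $S$-unit of $L$, and let $\rho\ne0$ have degree at most $D$ over $L$. If $\Delta\ge\max\{1,\h(\rho)\}$ and $\rho\epsilon\ne1$, then
$$-\log|\rho\epsilon-1|_v\le c\,\Delta\log\bigl(2+\h(\rho\epsilon)/\Delta\bigr),$$
with $c$ effectively computable in terms of $K$, $S$ and $D$.
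\end{proposition}

\subsection{Ax's theorem}

\begin{proposition}[{\cite[Theorem 3]{Ax}}]\label{ax}
Let $\partial$ be a derivation of a field of characteristic zero, with field of constants $\mathcal C$. Let $q\ge1$ and suppose that $\partial y_j=\partial z_j/z_j$ for $1\le j\le q$. If no nontrivial product of integer powers of the $z_j$ lies in $\mathcal C$, then $\mathcal C(y_1,\dots,y_q,z_1,\dots,z_q)$ has transcendence degree at least $q+1$ over $\mathcal C$.
\end{proposition}

\section{Introduction of the parameters $H$ and $E$}\label{param}

Fix $N$ pairwise nonproportional solutions $P_j=(x_j,y_j)$ of \eqref{TM}, with $3\le N\le4s+2$. Let $\gamma\in K$ be a root of $F(X,1)$, and put
$$\beta_j=x_j-\gamma y_j,\qquad \mu=\log(2m).$$
For $j\ne k$ the number $\xi=\beta_j/\beta_k$ generates $K$. Define
$$H_{jk}=\max_{\varphi,\psi\in\Phi}\h(\varphi\xi/\psi\xi),\qquad H=\max_{j\ne k}H_{jk}.$$

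The form
$$F(XP_k+YP_j)=F(P_k)\prod_{\varphi\in\Phi}(X+Y\varphi\xi)$$
has integer coefficients. Its discriminant is a multiple of $D(F)$ and equals
$$\pm\bigl(F(P_j)F(P_k)\bigr)^{d-1}\prod_{\varphi\ne\psi}(1-\psi\xi/\varphi\xi).$$
Hence
\begin{equation}\label{disc}
\log|D(F)|_S\ll H+\mu.
\end{equation}

Moreover $F(P_k)\xi$ is an algebraic integer of norm $F(P_k)^{d-1}F(P_j)$. By Lemma \ref{norm}, each conjugate of $\xi$ is an \emph{almost unit}, that is, the product of an $S$-unit of $L$ and an element of $L$ of height $O(\mu)$. The places outside $S$ contribute $O(\mu)$ to the height of an almost unit.

For $\Delta\ge1$ put
$$\cL(\Delta)=\Delta\log(2+H/\Delta),\qquad E=\cL(\mu).$$
Proposition \ref{baker} will only be applied to numbers of height $O(H+\Delta)$, for which it gives the bound $O(\cL(\Delta))$. The function $\cL$ is increasing, and $\cL(\Delta)/H$ tends to $0$ with $\Delta/H$. Therefore
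\begin{equation}\label{absorb}
H\ll\cL(\Delta)\ \Longrightarrow\ H\ll\Delta;\qquad\text{in particular}\quad H\ll E\ \Longrightarrow\ H\ll\mu.
\end{equation}

\section{Privileged embeddings}\label{priv}

Fix $v\in S$. Three distinct indices $j,k,l$ give a relation $c_j\beta_j+c_k\beta_k+c_l\beta_l=0$ with nonzero coprime integer coefficients. For $\varphi\in\Phi$ put
$$t_j(\varphi)=\log\max_{i\in\{j,k,l\}}|c_i\varphi\beta_i|_v-\log|c_j\varphi\beta_j|_v\ \ge0,$$
and define $t_k$, $t_l$ likewise. Then
\begin{equation}\label{logs}
\log|\varphi(\beta_k/\beta_j)|_v=\log|c_j/c_k|_v+t_j(\varphi)-t_k(\varphi).
\end{equation}
If $t_j(\varphi)\ge\log4$, the triangle inequality gives
\begin{equation}\label{match}
t_k(\varphi),\,t_l(\varphi)\le\log\tfrac43,\qquad
\Bigl|\frac{c_k\varphi\beta_k}{c_l\varphi\beta_l}+1\Bigr|_v\le\tfrac43e^{-t_j(\varphi)}.
\end{equation}

\begin{lemma}\label{local}
For each $j$ there are $T_j=T_{j,v}\ge0$ and $\varphi_j\in\Phi$ such that, in every triple containing $j$,
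$$t_j(\varphi_j)=T_j+O(E),\qquad t_j(\varphi)=O(E)\quad(\varphi\ne\varphi_j).$$
\end{lemma}

\begin{proof}
Suppose $t_j(\varphi),t_j(\psi)\ge t\ge\log4$ with $\varphi\ne\psi$. By \eqref{match}, the almost unit $\varphi(\beta_k/\beta_l)/\psi(\beta_k/\beta_l)$ is $1+O(e^{-t})$. It is not $1$, so $t\ll E$ by Proposition \ref{baker}. This proves the assertion within one triple.

Since $d\ge3$, it follows that the second largest of the $d$ values of the left side of \eqref{logs} is $\log|c_j/c_k|_v+O(E)$. By \eqref{match} we also have $t_j=\max\{0,t_j-t_k\}+O(1)$. So, up to $O(E)$, the function $t_j$ depends only on the pair $(j,k)$. Any two triples containing $j$ are linked by changing one index at a time, and the lemma follows.
\end{proof}

We say that $P_j$ is \emph{attached at $v$} if $T_{j,v}>\kappa_0E$. Here $\kappa_0$ is an effective constant, chosen large enough for the arguments of this section and the next two. By \eqref{match}, two solutions attached at $v$ have different embeddings $\varphi_j$. If $v=\infty$, then $t_j$ is invariant under complex conjugation, so these embeddings are real.

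From \eqref{logs} we get
\begin{equation}\label{HT}
H_{jk}\ll E+\sum_{v\in S}(T_{j,v}+T_{k,v}),\qquad T_{j,v}\ll E+H_{jk}.
\end{equation}
For the second inequality, compare the value of \eqref{logs} at $\varphi_j$ with its value at some $\psi\notin\{\varphi_j,\varphi_k\}$.

\section{Unicity of the unattached solution}\label{unic}

\begin{lemma}\label{thue}
For all $j\ne k$ one has $H\ll H_{jk}+\mu$. In particular, if two solutions are attached at no place, then $H\ll\mu$.
\end{lemma}

\begin{proof}
Put $\Delta=H_{jk}+\mu$. Let $P_l$, with $l\ne j,k$, be attached at $v$. Write $\xi=\beta_j/\beta_k$, $\zeta=\beta_l/\beta_k$ and $\varphi=\varphi_l$, and take two further embeddings $\psi,\omega$. Since $\zeta\in\Q+\Q\xi$, we have Siegel's identity
$$\frac{\psi\zeta}{\omega\zeta}\cdot\frac{\omega\xi-\varphi\xi}{\psi\xi-\varphi\xi}
=\frac{1-\varphi\zeta/\omega\zeta}{1-\varphi\zeta/\psi\zeta}.$$
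The right side is not $1$. By \eqref{logs} and Lemma \ref{local}, it is $1+O(e^{-T_l/2})$. The left side is an almost unit times a number of height $O(\Delta)$. So Proposition \ref{baker} gives $T_l\ll\cL(\Delta)$.

Together with \eqref{HT}, this shows that all the $T_{i,v}$ are $O(\cL(\Delta))$. Hence $H\ll\cL(\Delta)$. Both assertions now follow from \eqref{absorb} and \eqref{HT}.
\end{proof}

\section{Three solutions attached at one place}\label{three}

\begin{lemma}\label{klein}
If $P_1,P_2,P_3$ are attached at $v$, then $T_1,T_2,T_3$ differ by $O(E)$. Moreover $\varphi_2=\varphi_1\circ g$ and $\varphi_3=\varphi_1\circ g'$, where $g,g'$ generate a Klein four-group in $\mathrm{Aut}(K)$. At most four solutions are attached at $v$.
\end{lemma}

\begin{proof}
Take indices modulo $3$. Multiply the three approximations \eqref{match} at $\varphi_1,\varphi_2,\varphi_3$. The coefficients $c_i$ cancel, and we find that the almost unit $\prod_i\varphi_i(\beta_{i+1}/\beta_{i-1})$ is within $O(e^{-\kappa_0E/2})$ of $-1$. By Proposition \ref{baker},
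\begin{equation}\label{exact}
\varphi_1(\beta_2/\beta_3)\,\varphi_2(\beta_3/\beta_1)\,\varphi_3(\beta_1/\beta_2)=-1.
\end{equation}
Apply $\pi\in\mathrm{Gal}(L/\Q)$ and use \eqref{logs}:
\begin{equation}\label{sym}
t_2(\pi\varphi_1)+t_3(\pi\varphi_2)+t_1(\pi\varphi_3)=t_3(\pi\varphi_1)+t_1(\pi\varphi_2)+t_2(\pi\varphi_3).
\end{equation}

Suppose $\pi\varphi_1=\varphi_2$. Then the left side is at least $T_2-O(E)$, while the first and third terms on the right are $O(E)$. So $\pi\varphi_2=\varphi_1$, and \eqref{sym} reads $T_2=T_1+O(E)$.

Thus every $\pi$ sending $\varphi_1$ to $\varphi_2$ exchanges them. Fix such a $\pi$. If $\pi'$ fixes $\varphi_1$, then $\pi\pi'$ also exchanges them, so $\pi'$ fixes $\varphi_2$. Hence $\varphi_2=\varphi_1\circ g$ with $g\in\mathrm{Aut}(K)$, and $\varphi_1=\pi\varphi_2=\varphi_1\circ g^2$. The other two pairs are treated in the same way. So $g$, $g'$ and $gg'$ are involutions, which proves the assertion about $\mathrm{Aut}(K)$.

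Finally, let $P_1,\dots,P_n$ be attached at $v$, with $n\ge3$. The matrix $\eta_{ij}=\varphi_i(\beta_j)$ has rank $2$. By \eqref{exact}, the numbers $q_{ij}=-\eta_{ij}/\eta_{ji}$ satisfy $q_{ij}q_{jk}=q_{ik}$ for distinct $i,j,k$. So $q_{ij}=\lambda_j/\lambda_i$ for $i\ne j$, with nonzero $\lambda_i$. For $M=(\lambda_i\eta_{ij})$, the matrix $M+M^{\mathsf T}$ is then diagonal and invertible. Its rank is at most $4$, so $n\le4$.
\end{proof}

\section{Two embeddings with the same image}\label{same}

From here to the end of \S\ref{proofprop} we take $S=\{\infty\}$ and $L\subset\C$. We consider three of the solutions, with $P_1,P_2$ attached and $P_0$ not attached. Put
$$U=-\frac{c_1\beta_1}{c_0\beta_0},\qquad V=1-U=-\frac{c_2\beta_2}{c_0\beta_0}.$$

\begin{proposition}\label{key}
Suppose that $\varphi_2=\varphi_1\circ g$, where $g\in\mathrm{Aut}(K)$ has order $\ell$. Suppose also that
\begin{center}
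{\rm(i)} $\ell<d$,\qquad or\qquad {\rm(ii)} one of $c_0,c_1,c_2$ is $\pm1$.
\end{center}
Then $H\ll\mu$ or $g(U)=1-U$.
\end{proposition}

Since $U$ generates $K$, the second alternative forces $\ell=2$.

For the proof we assume that $g(U)\ne1-U$ and that $H/\mu$ is large. Exchanging $P_1$ and $P_2$ if necessary, we have $A\le B$, where $A=T_1/d$ and $B=T_2/d$. Lemma \ref{thue} and \eqref{HT} give $H\ll A\le B\ll H$. So the \emph{slope}
$$\theta=A/B$$
lies in $[\theta_0,1]$, for an effective rational number $\theta_0>0$.

Summing \eqref{logs} over $\Phi$ gives, for any triple,
\begin{equation}\label{coef}
d\log|c_j/c_k|=T_k-T_j+O(E).
\end{equation}
In case (ii) it follows that $\log|c_2|\ll E$.

Write $\Phi=\{\sigma_1,\dots,\sigma_d\}$ with $\sigma_1=\varphi_1$ and $\sigma_2=\varphi_2$. Define $i'$ by $\sigma_{i'}=\sigma_i\circ g$. The permutation $i\mapsto i'$ has $d/\ell$ cycles of length $\ell$, and $1'=2$. Put $U_i=\sigma_iU$ and $V_i=1-U_i$. Then
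$$\bU=(U_1,\dots,U_d)\in\Omega=(\mathbf A^1\setminus\{0,1\})^d.$$

A \emph{monomial} is a function on $\Omega$ of the shape
$$\chi=\prod_{i=1}^dX_i^{k_i}(1-X_{i'})^{l_i},\qquad k_i,l_i\in\Z.$$
Let $\pi\in\mathrm{Gal}(L/\Q)$, and let $i$ be the index with $\pi\sigma_i=\sigma_1$. Then also $\pi\sigma_{i'}=\sigma_2$; this is where the automorphism $g$ is used. Lemma \ref{local} gives
\begin{equation}\label{arch}
\log|\pi\chi(\bU)|=-dB(\theta k_i+l_i)+O_\chi(E).
\end{equation}
Each index $i$ arises from a proportion $1/d$ of the $\pi$.

Let $\cX$ be the group of monomials with $\sum k_i=\sum l_i=0$. Their values at $\bU$ are almost units. For real $\tau$ put $\|\chi\|_\tau=\sum_i|\tau k_i+l_i|$. For $\chi\in\cX$ and a finite set $\cS\subset\cX$, formula \eqref{arch} yields
\begin{equation}\label{ht}
\begin{aligned}
\h(\chi(\bU))&=\tfrac12B\|\chi\|_\theta+O_\chi(E),\\
\h\bigl((\psi(\bU))_{\psi\in\cS}\bigr)&\le dB\max_{\psi\in\cS}\|\psi\|_\theta+O_\cS(E),
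\end{aligned}
\end{equation}
where the second height is projective.

\section{Rational slopes}\label{rat}

\begin{lemma}\label{curve}
Let $\Delta\ge E$. If a nonzero ternary form over $L$, of degree $D$ and height at most $\Delta$, vanishes at $(U_1,U_2,U_3)$, then $H\ll_D\Delta$.
\end{lemma}

\begin{proof}
Put $u=U_1/U_2$ and $z=U_3/U_2$. By \eqref{arch} and \eqref{ht},
$$\log|u|=-dA+O(E),\qquad\log|z|=O(E),\qquad\h(z)=A+O(E).$$
We have $f(u,z)=0$ for a polynomial $f(X,Y)$ of degree at most $D$ whose coefficients have height at most $\Delta$. After division by a power of $X$, we may suppose $f(0,Y)\ne0$. Then $|f(0,z)|\le e^{-dA+O(\Delta)}$.

If $f(0,Y)$ is constant, then $A\ll\Delta$. Otherwise it has a root $\rho$, of height $O(\Delta)$, with
$$|\rho/z-1|\le e^{-dA/D+O(\Delta)}.$$
If $\rho=0$, this gives $A\ll\Delta$. If $\rho=z$, the formula for $\h(z)$ gives the same. In all other cases Proposition \ref{baker} gives $A\ll\cL(\Delta)$. We conclude by \eqref{absorb}.
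\end{proof}

\begin{lemma}\label{rational}
For each rational $\tau\in(0,1]$ there is an effective $\delta>0$ such that $|\theta-\tau|<\delta$ implies $H\ll_\tau\mu$.
\end{lemma}

\begin{proof}
Write $\tau=a/b$ in lowest terms, and put $\Delta=|\theta-\tau|H+E$. It suffices to prove $H\ll_\tau\Delta$. Put $\lambda=U_1^b/V_2^a$ and define $e_i$ by
\begin{equation}\label{rec}
U_i^b=\lambda e_i(1-U_{i'})^a\qquad(1\le i\le d).
\end{equation}
Each $e_i$ is the value of some $\chi\in\cX$ with $\|\chi\|_\tau=0$. By \eqref{ht}, $\h(e_i)\ll\Delta$.

Suppose first that $a<b$. Replacing $U_i^b$ by the right side of \eqref{rec} lowers the total degree. So each product of $D$ factors taken from $U_1,U_2,U_3$ is a linear combination of the $(D+1)b^d$ numbers
$$\lambda^jU_1^{n_1}\cdots U_d^{n_d}\qquad(0\le j\le D,\ 0\le n_i<b).$$
The coefficients are fixed integer polynomials in the $e_i$. There are $(D+1)(D+2)/2$ such products, and this exceeds $(D+1)b^d$ for $D=2b^d$. Cramer's rule gives a nonzero form of degree $D$ and height $O(\Delta)$ vanishing at $(U_1,U_2,U_3)$. Lemma \ref{curve} applies.

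Now suppose $a=b=1$. Iterating \eqref{rec} around the cycle of $i$ gives $Q_i(\lambda)U_i=R_i(\lambda)$, where
$$Q_i(Y)=1-(-Y)^\ell\prod_je_j,$$
the product being over that cycle. The polynomial $R_i$ has degree at most $\ell$ and coefficients of height $O(\Delta)$.

If $Q_1Q_2Q_3$ does not vanish at $\lambda$, then $(U_1:U_2:U_3)$ is given by three polynomials in $\lambda$ of degree at most $3\ell$. For $D=6\ell$ we have $(D+1)(D+2)/2>3\ell D+1$, and Lemma \ref{curve} applies as before.

Otherwise $\h(\lambda)\ll\Delta$. Then
$$\lambda\cdot\frac{U_2V_2}{U_1V_1}=\frac{U_2}{V_1}=\frac{1-V_2}{1-U_1}=1+O\bigl(e^{-dA+O(E)}\bigr).$$
This number is not $1$, because $g(U)\ne1-U$. Proposition \ref{baker} and \eqref{absorb} give $H\ll\Delta$.
\end{proof}

\section{Irrational slopes: an auxiliary function}\label{runge}

A \emph{Runge function} is a nonzero integer linear combination $f$ of monomials such that, for some $n\ge1$,
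$$P=f\cdot\prod_i\bigl(X_i(1-X_i)\bigr)^n$$
lies in $\Z[X_1,\dots,X_d]$, has degree at most $2dn-1$, and has multiplicity at least $dn$ at $(0,\dots,0)$. In case (i) we also require multiplicity at least $dn$ at $(1,\dots,1)$.

We say that $f$ is \emph{adapted to $\tau$} if $d(\tau k_i+l_i)>-1/2$ for every $i$ and every monomial in the given expression of $f$.

\begin{lemma}\label{exist}
For every $\tau\in(0,1)$ there is a Runge function adapted to $\tau$.
\end{lemma}

\begin{proof}
For a large integer $T$ let
$$\cK=\Bigl\{k\in\Z^d:\ |k_i|\le T^2\ (i<d),\quad0\le\sum_ik_i\le T\Bigr\},$$
so that $|\cK|\sim2^{d-1}T^{2d-1}$. We look for $f$ as a combination of the monomials
$$\chi_k=\prod_iX_i^{k_i}(1-X_{i'})^{-\lfloor\tau k_i\rfloor},\qquad k\in\cK.$$
They satisfy $\tau k_i+l_i\ge0$. At the origin, $\chi_k$ is $X^k$ plus terms of higher total degree. So the $\chi_k$ are linearly independent, and their expansions there contain only terms of total degree $\ge0$.

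Expand $\chi_k$ in descending powers of all the $X_i$. The exponents which occur are
$$j_{i'}=k_{i'}-\lfloor\tau k_i\rfloor-n_{i'},\qquad n_1,\dots,n_d\ge0.$$
We count those with $\sum j_i\ge0$. Let $\Lambda$ be the linear map given by $(\Lambda k)_{i'}=k_{i'}-\tau k_i$. It multiplies the sum of the coordinates by $1-\tau$, and $\det\Lambda=(1-\tau^\ell)^{d/\ell}$.

The condition $\sum j_i\ge0$ implies $\sum n_i\le T+d$ and $\sum j_i\le(1-\tau)T+d$. So the unit cube centred at $j$ lies in $\Lambda\mathcal B$, where
$$\mathcal B=\Bigl\{x\in\R^d:\ |x_i|\le T^2+cT\ (i<d),\quad-c\le\sum_ix_i\le T+c\Bigr\}$$
and $c$ does not depend on $T$. The volume of $\mathcal B$ is $(1+o(1))|\cK|$. Hence removing all terms of total degree $\ge0$ from this expansion of $f$ imposes at most
$$\bigl((1-\tau^\ell)^{d/\ell}+o(1)\bigr)|\cK|$$
linear conditions over $\Q$. This is less than $|\cK|$, which settles case (ii).

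In case (i), also expand $\chi_k$ in ascending powers of the $1-X_i$. The exponents are now $j_{i'}=-\lfloor\tau k_i\rfloor+n_{i'}$ with $n_{i'}\ge0$. If $\sum j_i<0$, then $\sum n_i\le T$ and $\sum j_i\ge-\tau T$. We repeat the count, with a linear map of determinant $\pm\tau^d$. Removing all terms of negative total degree imposes at most $(\tau^d+o(1))|\cK|$ further conditions. Since $d/\ell>1$,
$$(1-\tau^\ell)^{d/\ell}+(\tau^\ell)^{d/\ell}<1.$$
So a nonzero $f$ exists for large $T$. In both cases, the conditions on the expansions of $f$ give the required properties of $P$.
\end{proof}

\begin{lemma}\label{vanish}
If $f$ is a Runge function adapted to $\theta$ and $f(\bU)\ne0$, then $H\ll_f\mu$.
\end{lemma}

\begin{proof}
We apply the product formula to $f(\bU)$. By \eqref{arch}, the infinite places contribute at most $B/2+O(E)$.

For a finite place $w$ put $M_w=\max_i|U_i|_w$ and $M'_w=\max_i|V_i|_w$. Either $M_w=M'_w>1$, or $\max\{M_w,M'_w\}=1$. In case (i), the degree and the multiplicities of $P$ therefore give
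$$|f(\bU)|_w\le\frac1{\max\{1,M'_w\}}\prod_i\Bigl(\frac{M_wM'_w}{|U_iV_i|_w}\Bigr)^n.$$
The quotients $U_i/U_j$ and $V_i/V_j$ are almost units, so the product contributes $O(\mu)$ in total. Moreover
$$\sum_{w\nmid\infty}n_w\log\max\{1,M'_w\}\ge\sum_{w\nmid\infty}n_w\log|V_1|_w=B+O(E).$$

In case (ii) there is an additional factor $\max\{1,1/M'_w\}^{dn}$. As $1/V=-c_0\beta_0/(c_2\beta_2)$, it contributes $O(\log|c_2|+\mu)=O(E)$.

In both cases $0\le-B/2+O(E)$, and \eqref{absorb} applies.
\end{proof}

\section{Irrational slopes: subvarieties}\label{sub}

Let $Y\subsetneq\Omega$ be an irreducible closed subvariety over $\overline\Q$. A \emph{test} for $Y$ consists of $\chi\in\cX$, a finite set $\cS\subset\cX$, and $\overline\Q$-linear combinations $f_0,\dots,f_I$ of elements of $\cS$, not all zero on $Y$, such that
$$f_0+f_1\chi+\dots+f_I\chi^I=0\quad\text{on }Y.$$
The test is \emph{adapted to $\tau$} if $\|\chi\|_\tau>1+2d\max_{\psi\in\cS}\|\psi\|_\tau$.

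\begin{lemma}\label{use}
Suppose that $\bU\in Y$ and that $Y$ has a test adapted to $\theta$ with some $f_i(\bU)\ne0$. Then $H\ll\mu$, with a constant depending on the test.
\end{lemma}

\begin{proof}
The number $\chi(\bU)$ is a root of the nonzero polynomial with coefficients $f_i(\bU)$. By \eqref{ht},
$$\tfrac12B\|\chi\|_\theta\le dB\max_{\psi\in\cS}\|\psi\|_\theta+O(E).$$
Hence $B\ll E$, and \eqref{absorb} applies.
\end{proof}

\begin{lemma}\label{test}
If $\tau$ is irrational, every such $Y$ has a test adapted to $\tau$.
\end{lemma}

\begin{proof}
Extend $\|\cdot\|_\tau$ to a seminorm on $\cX_\R=\cX\otimes\R$, written additively. Its null space $\cN$ has dimension $d-1$. As $\tau$ is irrational, $\cN$ contains no nontrivial element of $\cX$.

For a subgroup $\cM\subset\cX$, let $r(\cM)$ be the transcendence degree of the field generated by $\cM$ on $Y$, and let $n(\cM)=\dim(\cN\cap\cM_\R)$. We have $r(\cX)\le d-1=n(\cX)$. Choose a nontrivial $\cM$ of least rank with $r(\cM)\le n(\cM)$. Let $Z$ be the closure of the image of $Y$ in the torus with character group $\cM$. Its dimension is $r=r(\cM)$.

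If $r=0$, take $\chi\in\cM$ with $\|\chi\|_\tau>1$. It equals a constant $c$ on $Y$, and $\chi-c=0$ is a test with $\cS=\{1\}$. From now on $r\ge1$.

\smallskip
\emph{Step 1: the forms $d\log\nu$, for $\nu\in\cN\cap\cM_\R$, span the cotangent space of $Z_\C$ at its generic point.} Here $d\log$ is extended to $\cM_\R$ by linearity.

If they do not, a nonzero rational vector field $\partial$ on $Z_\C$ annihilates them. Let $\partial$ act on the meromorphic germs at a smooth point, and let $\mathcal C$ be its field of constants. The subgroup $\cM'=\{\chi\in\cM:\partial\chi=0\}$ is saturated and proper. Let $\chi_1,\dots,\chi_q$ be a basis of a complement.

The $\chi_j$ have transcendence degree at most $r(\cM)-r(\cM')$ over $\mathcal C$. Their logarithms satisfy $n(\cM)-n(\cM')$ independent real linear relations modulo $\mathcal C$. Proposition \ref{ax} gives
$$q+1\le r(\cM)-r(\cM')+q-n(\cM)+n(\cM').$$
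Thus $n(\cM')\ge r(\cM')+1$. So $\cM'$ is nontrivial, and this contradicts the choice of $\cM$.

\smallskip
\emph{Step 2: many linearly independent monomials of bounded seminorm.} By Step 1, there are $\nu_1,\dots,\nu_r\in\cN\cap\cM_\R$ and a smooth point of $Z(\C)$ at which the $z_j=\log\nu_j$ are local coordinates. We normalize all logarithms to vanish at this point.

Let $Q$ be large. For $n\in\Z^r$ choose $\chi_n\in\cM$ of the form $Q\sum n_j\nu_j+\rho_n$, with $\rho_n$ in a fixed bounded subset of $\cM_\R$. Then $\|\chi_n\|_\tau=O(1)$. Up to a nonzero constant factor, $\chi_n$ equals $e^{Q\langle n,z\rangle}a_n(z)$ near our point, where $a_n=\exp(\log\rho_n)$. On a fixed neighbourhood of $0$, the functions $a_n^{\pm1}$ and their derivatives up to order $r+1$ are bounded independently of $n$ and $Q$.

Let $b$ be a smooth function on $\R^r$ with integral $1$ and small support around $0$. Put
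$$G_{nn'}=\int_{\R^r}b(u)\,e^{\mathrm iQ\langle n-n',u\rangle}\,\frac{a_n(\mathrm iu)}{a_{n'}(\mathrm iu)}\,du.$$
Then $G_{nn}=1$. For $n\ne n'$, integration by parts gives $|G_{nn'}|\ll(Q|n-n'|)^{-r-1}$. Fix $Q$ so large that $(G_{nn'})$ is strictly diagonally dominant. A linear relation among the $\chi_n$ on $Z$ would make a finite principal submatrix singular. Hence the $\chi_n$ are linearly independent on $Z$.

\smallskip
\emph{Step 3: the relation.} Fix a nontrivial $\chi_*\in\cM$ and a large integer $T$. Put
$$\chi=\chi_*^T,\qquad\cS=\{\chi_n:\max_j|n_j|\le T^2\}.$$
There are more than $T^{2r+1}$ pairs $(\psi,i)$ with $\psi\in\cS$ and $0\le i<T$. The products $\psi\chi^i$ have exponents $O(T^2)$ in a basis of $\cM$. By the growth of the Hilbert function of $Z$, they span a space of dimension $O(T^{2r})$ on $Z$.

For large $T$ they therefore satisfy a nontrivial linear relation over $\overline\Q$. By Step 2, this relation is a test. It is adapted to $\tau$ for large $T$, since $\|\chi\|_\tau=T\|\chi_*\|_\tau$ tends to infinity.
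\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofprop}

A \emph{certificate} consists of a Runge function $f$ and a finite family of irreducible closed subvarieties $Y\subsetneq\Omega$, each with a test. We require the family to contain the components of $\{f=0\}$ in $\Omega$. With each $Y$, it must also contain the components of $Y\cap\{f_0=\dots=f_I=0\}$.

Let $W$ be the set of real numbers to which $f$ and all the tests are adapted. It is open, and it is defined by finitely many piecewise linear inequalities with rational coefficients.

Suppose $\theta\in W$. If $f(\bU)\ne0$, apply Lemma \ref{vanish}. Otherwise, take a member $Y$ of the family of least dimension containing $\bU$. Some $f_i(\bU)$ is then nonzero, and Lemma \ref{use} applies. In both cases $H\le c\mu$, with $c$ computable from $K$ and the certificate.

By Lemmas \ref{exist} and \ref{test} and induction on the dimension, every irrational $\tau\in(0,1)$ lies in the set $W$ of some certificate. Lemma \ref{rational} provides an open interval around every rational $\tau\in(0,1]$. These open sets cover $[\theta_0,1]$.

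A certificate is a finite algebraic object whose validity can be decided by elimination theory. So we may enumerate all certificates and all rational slopes, computing the corresponding open sets and constants, until $[\theta_0,1]$ is covered. By compactness, the procedure stops. The largest constant found gives $H\ll\mu$ effectively. \qed

\section{Proof of the main results}\label{final}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $N$ solutions as in \S\ref{param}. By \eqref{disc}, the choice of $\kappa_2$ makes $H/\mu$ as large as we wish.

(a) By Lemma \ref{thue}, at most one solution is attached at no place. By Lemma \ref{klein}, at most four are attached at each place, and at most two if $\mathrm{Aut}(K)$ contains no Klein four-group.

(b) We prove the following: \emph{if $S=\{\infty\}$, $N\ge4$ and $H/\mu$ is large, then every solution is attached.} By Lemma \ref{klein} this implies $N=4$.

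Suppose that $P_0$ is not attached. Then three others $P_1,P_2,P_3$ are attached, and Lemma \ref{klein} gives distinct involutions $g,g'$. Apply Proposition \ref{key}(i) to $P_0,P_1,P_2$ and to $P_0,P_1,P_3$. For $\xi=\beta_1/\beta_0$, both $\xi+g\xi$ and $\xi+g'\xi$ are rational. So $g\xi-g'\xi$ is rational and has trace $0$. It therefore vanishes, and $g=g'$, a contradiction.

(c) Suppose $N=3$. Since $d$ is odd, exactly two solutions are attached. Their embeddings are real, so by (R) they differ by an automorphism $g$. The order of $g$ is less than $d$, because $K$ is not cyclic. By Proposition \ref{key}(i) this order is $2$, which is impossible for odd $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $S=\{\infty\}$, $F=F_\varepsilon$ and $\gamma=\alpha\varepsilon$. The extreme coefficients of $F$ are, up to sign, the norms of the denominator and the numerator of the ideal $(\alpha)$. They are at most $e^{d\h(\alpha)}$ in absolute value. After replacing $m$ by $me^{d\h(\alpha)}$, the pairs $(1,0)$, $(0,1)$, $(x,y)$ are thus three solutions of \eqref{TM}. The coefficients of their linear relation are $x,y,-1$.

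For $\xi=\beta_j/\beta_k$ we have $(\varphi\xi)^d=\mathrm N_{K/\Q}(\xi)\prod_\psi(\varphi\xi/\psi\xi)$, so $\h(\xi)\le H+\mu$. Apply this to $\gamma$ and to $x-\gamma y$. Solving for $x$ and $y$ from two conjugates, we get
$$\max\{\log|x|,\log|y|,\h(\gamma)\}\ll H+\mu.$$
So $H/\mu$ is large whenever one of the chosen solutions is exceptional.

In that case the three solutions above are not all attached. Otherwise Lemma \ref{klein} and \eqref{coef} give $\log|x|,\log|y|\ll E$. Let $\varphi$ and $T$ be the embedding and the number that Lemma \ref{local} assigns to $(x,y)$. By \eqref{match}, $y\varphi(\gamma)/x=1+O(e^{-T/2})$, and this number is not $1$. Proposition \ref{baker} gives $T\ll\cL(E)$. By \eqref{HT} and Lemma \ref{thue} we get $H\ll\cL(E)$. Hence $H\ll\mu$, a contradiction.

(a) Two nonproportional exceptional solutions, together with $(1,0)$ and $(0,1)$, make four solutions. By the proof of Theorem \ref{T2}(b) they are all attached, which we have just excluded.

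(b) Exactly two of the three solutions are attached. By (R), Proposition \ref{key}(ii) applies, and $U+g(U)=1$ for an involution $g$. By \eqref{coef}, the unattached solution has $\log|c_0|\ge B-O(E)>0$, so it is not $(x,y)$. If it is $(1,0)$, then $y\gamma/x$ is $U$ or $1-U$. If it is $(0,1)$, then $x/(y\gamma)$ is $U$ or $1-U$. This gives \eqref{trace}.
\end{proof}

\section{What remains of the conjecture}\label{rest}

Two cases are not settled.

The first is the single solution allowed by Theorem \ref{T1}(a) when $K$ has two real embeddings with different images, as a noncyclic totally real cubic field does. The proof above locates this solution. The unattached solution is again $(1,0)$ or $(0,1)$. So, by \eqref{logs}, all conjugates of $\alpha\varepsilon$ except one real conjugate have the same modulus up to a factor $e^{O(E)}$.

The second consists of the trace solutions \eqref{trace}. For these, one coordinate is still bounded. Indeed, the denominator of $x/y$ or of $y/x$ divides an extreme coefficient of $F_\varepsilon$, and $\gcd(x,y)^d\le m$. Hence $\min\{|x|,|y|\}\le m^{1/d}e^{d\h(\alpha)}$.

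Bounding the other coordinate would solve norm form equations in three unknowns. Let $K=\Q(\sqrt a,\sqrt b)$ be real biquadratic, and let $\gamma=p+q\sqrt a+r\sqrt b$ with nonzero integers $p,q,r$. If $\mathrm N_{K/\Q}(\gamma)=n$, then $\gamma=\alpha\varepsilon$ with $\alpha$ in a computable finite set. Since $2p-\gamma$ is a conjugate of $\gamma$, we have $F_\varepsilon(2p,1)=n$. So the Conjecture for $K$ implies an effective solution of $\mathrm N_{K/\Q}(p+q\sqrt a+r\sqrt b)=n$ with $pqr\ne0$. We know no unconditional method for this equation. The same obstruction is left open in \cite{VZ}.

\end{document}
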